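\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Graph Tur\'an densities and single $3$-graphs]{Every Tur\'an density of a graph is the Tur\'an density of a single $3$-graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Tur\'an densities of graphs are the numbers $(r-1)/r$. As Conlon and Sch\"ulke pointed out, it was not known whether even $1/2$ is the Tur\'an density of a single $3$-uniform hypergraph (or $3$-graph). Lin, Wang, Zhou and Zhou settled the analogous question for uniformly dense host hypergraphs, where they obtained the values $(r-1)/r$ and $(r-1)^2/r^2$ for all $r\ge2$.

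We prove that all of these numbers are ordinary Tur\'an densities of single $3$-graphs. In particular, some $3$-graph has Tur\'an density $1/2$. The main tool is a criterion, valid in every uniformity, for the Lagrangian of a hypergraph to be the Tur\'an density of a single hypergraph. It rests on the rigidity of colorings of products of complete graphs. We also show that the set of Tur\'an densities of single $3$-graphs is closed under the map $d\mapsto 4/(3-d)^2$, and for every $s\ge6$ we give an explicit $3$-graph with $O(s^4)$ vertices and Tur\'an density $1-3/s$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Tur\'an densities of graphs and hypergraphs}
Let $F$ be a $k$-uniform hypergraph (or $k$-graph) with at least one edge. Write $\mathrm{ex}(n,F)$ for the largest size of an $n$-vertex $k$-graph with no copy of $F$, and set
\[
\pi(F)=\lim_{n\to\infty}\mathrm{ex}(n,F)\Big/\binom nk,
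\qquad
\Pi^{(k)}=\{\pi(F): F\text{ is a $k$-graph}\}.
\]
The number $\pi(F)$ is the \emph{Tur\'an density} of $F$. By the theorem of Erd\H{o}s, Stone and Simonovits~\cite{ESi,ESt}, we have $\Pi^{(2)}=\{0,\frac12,\frac23,\frac34,\dots\}$.

No such description is available for $k\ge 3$. The set $\Pi^{(3)}$ misses the interval $(0,2/9)$, and its classical members include $2/9$, $4/9$ and $3/4$; see Keevash's survey~\cite{Kee}. It also contains $(n-1)(n-2)/n^2$ for $n\ge3$ (Mubayi~\cite{Mub}), $1/4$ (Balogh and Luo~\cite{BL}) and $\sqrt3/3$ (Yan and Peng~\cite{YP}). Far more is known when a whole family may be forbidden. Pikhurko~\cite{Pik} showed that the optimal density of any finite recursive blow-up pattern is the Tur\'an density of a finite family. For infinite families, Liu and Pikhurko~\cite{LP} found intervals of densities, and Li and Liu~\cite{LL1} obtained the whole interval $[4/9,1]$. These results do not decide whether a given number is the density of one $3$-graph. Conlon and Sch\"ulke~\cite{CS} proved that $1/2$ is a limit point of $\Pi^{(3)}$, and drew attention to the following open question.

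\begin{question}[\cite{CS}]\label{q:half}
Is there a $3$-graph $F$ with $\pi(F)=1/2$?
\end{question}

\subsection{The uniformly dense analogue}
The \emph{uniform Tur\'an density} $\pi_{\rm u}(F)$ of Erd\H{o}s and S\'os~\cite{ESo} is the corresponding threshold for host $3$-graphs that are dense on every vertex set of linear size. Lin, Wang, Zhou and Zhou~\cite{LWZZ} recalled Question~\ref{q:half} and answered its analogue in this setting. They combined Lamaison's palette theorem~\cite{Lam} with extremal results for digraphs.

\begin{theorem}[\cite{LWZZ}]\label{thm:uniform}
For every $r\ge2$, both $(r-1)/r$ and $(r-1)^2/r^2$ are uniform Tur\'an densities of single $3$-graphs.
\end{theorem}

Kielak, Kr\'al', Lamaison, Liu, Shu and Wu~\cite{KKLLSW}, and independently Buci\'c~\cite{Buc}, have since proved that $\pi_{\rm u}(K_4^{(3)})=1/2$. Palettes give no upper bounds on $\pi$, so none of this work answers Question~\ref{q:half}. We answer it here, and show that all of Theorem~\ref{thm:uniform} holds for the ordinary Tur\'an density.

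\subsection{Lagrangians and products}
A \emph{weighting} of a $k$-graph $G$ is a vector $x=(x_v)_{v\in V(G)}$ of nonnegative reals with sum $1$. The (normalized) \emph{Lagrangian} of $G$ is
\[
\lambda(G)=\max_x p_G(x),\qquad\text{where}\quad p_G(x)=k!\sum_{e\in E(G)}\prod_{v\in e}x_v
\]
and $x$ ranges over all weightings. For example, $\lambda(K^{(3)}_n)=(n-1)(n-2)/n^2$. A \emph{homomorphism} from $F$ to $G$ is a map $V(F)\to V(G)$ that takes every edge onto an edge. We write $F\to G$ if there is one. A \emph{vertex cover} is a set of vertices that meets every edge.

\begin{definition}
The \emph{product} $G_1\times\dots\times G_N$ of $k$-graphs has vertex set $V(G_1)\times\dots\times V(G_N)$. A set of $k$ points is an edge if, for every $j$, their $j$th coordinates form an edge of $G_j$.
\end{definition}

A product maps homomorphically to each factor. Hence the product of the members of a finite family has Tur\'an density at most that of the family. The density can drop, however, because a product may map to a $k$-graph to which none of its factors maps. Our task is to choose the factors so that it does not drop.

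\subsection{Our results}
Our main result answers Question~\ref{q:half} affirmatively.

\begin{theorem}\label{thm:main}
For every $r\ge2$, there is a $3$-graph $F$ with $\pi(F)=(r-1)/r$. Thus $\Pi^{(2)}\subset\Pi^{(3)}$.
\end{theorem}

We derive it from the following criterion.

\begin{theorem}\label{thm:criterion}
Let $k\ge3$, $0\le t\le k$ and $n\ge 2t+3$, and let $Q$ be a $k$-graph on $n+t$ vertices. Suppose that $\lambda(G)\le\lambda(Q)$ for every $k$-graph $G$ that has fewer than $n$ vertices or has a vertex cover of size at most $t$. Then $\lambda(Q)\in\Pi^{(k)}$.
\end{theorem}

For $t=0$, the theorem says that $\lambda(Q)\in\Pi^{(k)}$ for \emph{every} $k$-graph $Q$ on $n\ge3$ vertices with $\lambda(Q)\ge\lambda(K^{(k)}_{n-1})$. Theorem~\ref{thm:main} is the case where $Q$ is $K^{(3)}_{3r}$ with a perfect matching removed. With $t=2$ we obtain a larger family of values.

\begin{theorem}\label{thm:two}
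For every integer $s\ge4$, we have $1-2/s\in\Pi^{(3)}$.
\end{theorem}

The same method gives an operation that can be applied to any member of $\Pi^{(3)}$.

\begin{theorem}\label{thm:cone}
If $d\in\Pi^{(3)}$, then $4/(3-d)^2\in\Pi^{(3)}$.
\end{theorem}

These results, together with the known value $1/4$, give the second family of Theorem~\ref{thm:uniform}.

\begin{corollary}\label{cor:squares}
For every $r\ge2$, we have $(r-1)^2/r^2\in\Pi^{(3)}$.
\end{corollary}

The hypergraphs supplied by Theorem~\ref{thm:criterion} are products with very many factors. Our last result needs only two. The \emph{star} $S_a$ has vertex set $\{0\}\cup[a]$ and edges $\{0,u,v\}$ for all distinct $u,v\in[a]$. A \emph{tight path} is a $3$-graph on a sequence of vertices whose edges are the consecutive triples.

\begin{definition}
The $3$-graph $W_a$ is built on distinct vertices $1,\dots,a+1,\rho_1,\rho_2,\rho_3$ as follows. For every ordered pair $(i,j)$ of distinct elements of $[a+1]$, add a tight path on $600a+3$ vertices that starts with $\rho_1,\rho_2,\rho_3$ and ends with $i,j,w_{ij}$. All vertices of this path other than $\rho_1,\rho_2,\rho_3,i,j$ are new.
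\end{definition}

\begin{theorem}\label{thm:explicit}
For every $a\ge5$, we have $\pi(S_a\times W_a)=1-\dfrac{3}{a+1}$. In particular, $\pi(S_5\times W_5)=1/2$.
\end{theorem}

Taking $a=3r-1$ gives a second proof of Theorem~\ref{thm:main}, in which the lower bound comes from an iterated blow-up of $K_a^{(3)}$. Altogether, $\Pi^{(3)}$ contains every fraction $p/q\in[1/2,1)$ with $q-p\le3$.

Several ingredients of the proofs come from earlier work. Covering the pairs of a hypergraph by new edges is a standard part of the Lagrangian method; see Sidorenko~\cite{Sid} and Mubayi~\cite{Mub}. Products of palettes were used for uniform Tur\'an densities by Kr\'al', Ku\v{c}er\'ak, Lamaison and Tardos~\cite{KKLT}. Lin, Ma and Zhou~\cite{LMZ} took the product of all bounded palettes above a given density. Li and Liu~\cite{LL2,LL3} obtained other results for a single forbidden $3$-graph, on stability and computability. Our treatment of ordered edges is in the spirit of the work on long tight cycles by Kam\v{c}ev, Letzter and Pokrovskiy~\cite{KLP} and by Balogh and Luo~\cite{BL}. The observation that drives Theorem~\ref{thm:criterion} is that every hypergraph denser than $Q$ has nearly as many vertices as $Q$, or more. A homomorphism from the product to $Q$ is then governed by one coordinate.

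Section~\ref{sec:color} proves the result on colorings behind this observation. Section~\ref{sec:density} contains the proofs of Theorems~\ref{thm:criterion}, \ref{thm:cone} and~\ref{thm:explicit}. In Section~\ref{sec:exist} we construct the $3$-graphs $Q$ needed for Theorem~\ref{thm:main}, Theorem~\ref{thm:two} and Corollary~\ref{cor:squares}. Section~\ref{sec:conclude} discusses the limits of the method.

\section{Colorings of products of complete graphs}\label{sec:color}

Let $X=X_1\times\dots\times X_N$ be a product of nonempty finite sets. Two points of $X$ are \emph{apart} if they differ in every coordinate. A coloring of $X$ is \emph{proper} if points that are apart get different colors. Greenwell and Lov\'asz~\cite{GL} proved that, for $n\ge3$, every proper $n$-coloring of $[n]^N$ depends on only one coordinate. Brakensiek and Guruswami~\cite{BG} studied colorings of $[n]^N$ with more than $n$ colors. We need the following variant, which we prove in full.

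\begin{theorem}\label{thm:color}
Let $t\ge0$ and $n\ge2t+3$, and suppose that $|X_j|\ge n$ for all $j$. Let $f\colon X\to[n+t]$ be a proper coloring. Then there are an index $i$ and sets $D_j\subseteq X_j$ with $|D_j|\le t$, for $j\ne i$, such that on
\[
X_i\times\prod_{j\ne i}(X_j\setminus D_j)
\]
points with different $i$th coordinates have different colors.
\end{theorem}

\subsection{Preparation}
The first step does not depend on the number of colors.

\begin{lemma}\label{lem:line}
Let $f$ be a proper coloring of $X$. There are an index $i$, an injective map $\sigma$ from $X_i$ to the set of colors, and elements $h_j\in X_j$ for $j\ne i$, with the following property. If $x_j\ne h_j$ for all $j\ne i$ and $f(x)=\sigma(u)$, then $x_i=u$.
\end{lemma}

\begin{proof}
Starting with $f_1=f$, we define colorings $f_i$ of $X_i\times\dots\times X_N$ such that, for every $y=(y_i,\dots,y_N)$,
\begin{enumerate}
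\item[(a)] $f_i(y)=f(x)$ for some $x\in X$ with $x_j=y_j$ for all $j\ge i$;
\item[(b)] $f_i(y)\ne f(x)$ for every $x\in X$ with $x_j\ne y_j$ for all $j\ge i$.
\end{enumerate}
We stop at $i$ if the map $u\mapsto f_i(u,h)$ is injective for some $h=(h_{i+1},\dots,h_N)$. By (a) and (b), $f_N$ is injective, so this happens at the latest when $i=N$. If we do not stop at $i$, then for every $h$ we choose $u\ne u'$ with $f_i(u,h)=f_i(u',h)$, and let $f_{i+1}(h)$ be this color. Property (a) is inherited. So is (b), since any $x_i$ differs from $u$ or from $u'$.

When we stop, put $\sigma(u)=f_i(u,h)$ and choose $h_j$ arbitrarily for $j<i$. The conclusion follows from (b).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:color}}
Take $i$, $\sigma$ and the elements $h_j$ from Lemma~\ref{lem:line}. Let $T$ be the set of colors outside the image of $\sigma$, so that $|T|\le t$. The \emph{fiber} of $u\in X_i$ is the set of points with $i$th coordinate $u$. A color is \emph{shared} on a subset of $X$ if it occurs there in two different fibers. No color $\sigma(u)$ is shared on
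\[
X'=X_i\times\prod_{j\ne i}(X_j\setminus\{h_j\}).
\]
To \emph{delete} a point $y$ means to remove $y_j$ from the $j$th factor for every $j\ne i$. Since $f$ is proper, once $y$ is deleted its color can occur only in the fiber of $y_i$.

\medskip
\noindent\textbf{Case 1: Some color of $T$ is not shared on $X'$.}
Start from $X'$, and delete one point of each other color of $T$ that is used by $f$. No color is shared on what remains. Each factor has lost at most $1+(|T|-1)\le t$ elements in total.

\medskip
\noindent\textbf{Case 2: Every color of $T$ is shared on $X'$.}
This includes the case $T=\emptyset$. Start from $X'$, and for each color of $T$ delete two points of that color in different fibers. No color of $T$ occurs on the remaining product $X''$. Hence $f(x)=\sigma(x_i)$ for all $x\in X''$.

Every factor of $X''$ has at least $n-1-2t\ge2$ elements. So, for any $x\in X$ and $u\in X_i\setminus\{x_i\}$, some point of $X''$ in the fiber of $u$ is apart from $x$, and therefore $f(x)\ne\sigma(u)$. Thus no color $\sigma(u)$ is shared even on $X$. Now start again from $X$ and delete one point of each color of $T$. This removes at most $t$ elements from each factor and leaves no shared color. \qed

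\section{Proof of Tur\'an density theorems}\label{sec:density}

We use two standard facts about Lagrangians; see Frankl and R\"odl~\cite{FR} and~\cite[Sections~2 and~3]{Kee}. Call a $k$-graph \emph{minimal} if it has an edge and deleting any vertex decreases its Lagrangian. Every $k$-graph with an edge has a minimal induced subgraph with the same Lagrangian.

\begin{lemma}\label{lem:standard}
Let $F$ and $G$ be $k$-graphs with at least one edge.
\begin{enumerate}
\item[(i)] $\pi(F)=\sup\{\lambda(Q): F\not\to Q\}$.
\item[(ii)] If $G$ is minimal, then every pair of its vertices lies in an edge. Moreover, an optimal weighting $x$ satisfies $x_v>0$ and $\frac{\partial p_G}{\partial x_v}(x)=k\lambda(G)$ for every vertex $v$.
\end{enumerate}
\end{lemma}

\subsection{Products of extensions}
The next lemma produces the forbidden hypergraphs for Theorems~\ref{thm:criterion} and~\ref{thm:cone}.

\begin{lemma}\label{lem:product}
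Let $0\le d<1$, and let $J_1,\dots,J_N$ be $k$-graphs, each with at least one edge. Suppose that every minimal $k$-graph $G$ with $\lambda(G)>d$ contains a copy of some $J_j$. Then there is a $k$-graph $F$ with $\pi(F)\le d$ such that, whenever $F\to Q$, there is a homomorphism $J_1\times\dots\times J_N\to Q$ that is also a proper coloring of $V(J_1)\times\dots\times V(J_N)$.
\end{lemma}

\begin{proof}
Obtain $J_j^+$ from $J_j$ by adding, for every pair of its vertices, an edge that consists of this pair and $k-2$ new vertices. Let $F=J_1^+\times\dots\times J_N^+$.

Let $G$ be minimal with $\lambda(G)>d$. By Lemma~\ref{lem:standard}(ii), a copy of $J_j$ in $G$ extends to a homomorphism $J_j^+\to G$. Hence $F\to G$, and Lemma~\ref{lem:standard}(i) gives $\pi(F)\le d$.

Suppose that $x,y\in V(J_1)\times\dots\times V(J_N)$ are apart. For every $j$, list the vertices of an edge of $J_j^+$ starting with $x_j,y_j$. These lists define an edge of $F$ that contains $x$ and $y$. So any homomorphism $F\to Q$ separates $x$ from $y$, and its restriction to $V(J_1)\times\dots\times V(J_N)$ is as required.
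\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Let $b=n+t+1+k^{t+2}$. Let $J_1,\dots,J_N$ list, up to isomorphism, all $k$-graphs that
\begin{itemize}
\item have at least $n$ and at most $b$ vertices,
\item have no vertex cover of size at most $t$, and
\item are not isomorphic to a subgraph of $Q$.
\end{itemize}

We check the hypothesis of Lemma~\ref{lem:product} with $d=\lambda(Q)$. Let $\lambda(G)>\lambda(Q)$. Then $G$ has at least $n$ vertices, has no vertex cover of size at most $t$, and is not isomorphic to a subgraph of $Q$. If $G$ has at most $b$ vertices, it is on the list.

Otherwise, choose an edge $e_\emptyset$ of $G$. Recursively, for $1\le\ell\le t$, every edge $e_{v_1\dots v_{\ell-1}}$ already chosen and every $v_\ell\in e_{v_1\dots v_{\ell-1}}$, choose an edge $e_{v_1\dots v_\ell}$ that avoids $v_1,\dots,v_\ell$. A set that meets all chosen edges contains distinct vertices $v_1\in e_\emptyset$, $v_2\in e_{v_1}$, \dots, $v_{t+1}\in e_{v_1\dots v_t}$. The chosen edges span at most $k^{t+2}$ vertices. Since $b>n+t$, any $b$ vertices that include these induce a $k$-graph on the list.

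Let $F$ be given by Lemma~\ref{lem:product}, so that $\pi(F)\le\lambda(Q)$. By Lemma~\ref{lem:standard}(i), it remains to show that $F\not\to Q$. Suppose otherwise, and let $f\colon J_1\times\dots\times J_N\to Q$ be a homomorphism that is a proper coloring. Apply Theorem~\ref{thm:color} with $X_j=V(J_j)$ to obtain $i$ and the sets $D_j$. Put $Y=\prod_{j\ne i}(X_j\setminus D_j)$ and
\[
C_u=\{f(u,y):y\in Y\}\qquad\text{for }u\in X_i.
\]
The sets $C_u$ are nonempty and pairwise disjoint, and there are at least $n$ of them. Hence the set $U=\{u:|C_u|\ge2\}$ has at most $t\le k$ elements. Fix a map $c\colon X_i\to[k]$ that is injective on $U$.

For every $j\ne i$, choose an edge $\{y^1_j,\dots,y^k_j\}$ of $J_j$ that avoids $D_j$. This defines points $y^1,\dots,y^k\in Y$. Let $g(u)=f(u,y^{c(u)})$. Since $g(u)\in C_u$, the map $g\colon X_i\to V(Q)$ is injective. Any edge of $J_i$ can be listed as $u_1,\dots,u_k$ so that $c(u_\ell)=\ell$ whenever $u_\ell\in U$. Then $g(u_\ell)=f(u_\ell,y^\ell)$ for every $\ell$, because $|C_u|=1$ for $u\notin U$. The points $(u_\ell,y^\ell)$ form an edge of the product, so $\{g(u_1),\dots,g(u_k)\}$ is an edge of $Q$. Thus $J_i$ is isomorphic to a subgraph of $Q$, a contradiction.
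\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cone}]
For $0\le\alpha\le1$, let
\[
\psi(\alpha)=\max_{0\le p\le1}\bigl(3p^2(1-p)+\alpha p^3\bigr)=\frac4{(3-\alpha)^2}.
\]
Let $F_0$ be a $3$-graph on $m$ vertices with $\pi(F_0)=d$. Let $J_1,\dots,J_N$ list all $3$-graphs $J$ with at least one edge and at most $m^2+m$ vertices such that $F_0\to J-v$ for every $v\in V(J)$.

Suppose that $\lambda(G)>\psi(d)$. For every vertex $v$ and weighting $x$, we have
\[
p_G(x)\le3x_v(1-x_v)^2+\lambda(G-v)(1-x_v)^3\le\psi(\lambda(G-v)).
\]
Hence $\lambda(G-v)>d$, and so $F_0\to G-v$. Take one homomorphic image $A$ of $F_0$ in $G$ and, for every vertex of $A$, another image that avoids this vertex. The union of these images is on the list. So Lemma~\ref{lem:product} gives a $3$-graph $F$ with $\pi(F)\le\psi(d)$.

For the lower bound, let $Q$ satisfy $F_0\not\to Q$. Let $Q(\ell)$ be the blow-up of $Q$ with classes of size $\ell$. Obtain $Q_\ell^*$ from $Q(\ell)$ by adding a vertex $z$ that forms an edge with every pair of other vertices. Then $\liminf_{\ell\to\infty}\lambda(Q^*_\ell)\ge\psi(\lambda(Q))$. Since $\lambda(Q)$ can be arbitrarily close to $d$, it suffices to show that $F\not\to Q_\ell^*$.

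Suppose that $f\colon J_1\times\dots\times J_N\to Q^*_\ell$ is a homomorphism and a proper coloring. Let $(v_1,\dots,v_N)$ be a point mapped to $z$, or any point if there is none. Then no vertex of $(J_1-v_1)\times\dots\times(J_N-v_N)$ is mapped to $z$. As $F_0$ maps to every factor of this product,
\[
F_0\to(J_1-v_1)\times\dots\times(J_N-v_N)\to Q(\ell)\to Q,
\]
a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:explicit}}
Fix $a\ge5$, and put
\[
d=\frac{a-2}{a+1}\ge\frac12,\qquad \mu=\frac3{3a-1}\le\frac3{14}.
\]
An \emph{ordered edge} of a $3$-graph is a triple $(u,v,w)$ such that $\{u,v,w\}$ is an edge. Two ordered edges are \emph{adjacent} if they differ in at most one position. Walks and distances between ordered edges refer to this adjacency. Permuting the three positions preserves distances.

\begin{proof}[Proof of the lower bound]
Let $T_\ell$ be the $3$-graph on $[a]^\ell$ in which three distinct words form an edge if they take three different values at the first coordinate where they do not all agree. Call this coordinate the \emph{level} of the edge. The uniform weighting gives
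\[
\lambda(T_\ell)\ge\frac{(a-1)(a-2)}{a^2}\sum_{i=0}^{\ell-1}a^{-2i}=d\,(1-a^{-2\ell}).
\]
So it suffices to rule out a homomorphism $\phi\colon S_a\times W_a\to T_\ell$.

The ordered edges $(u,v,0)$ of $S_a$ are all joined by walks. So are the ordered edges $(i,j,w_{ij})$ of $W_a$, since the tight paths join each of them to $(\rho_1,\rho_2,\rho_3)$. By moving in one factor at a time, we see that the ordered edges
\begin{equation}\label{eq:edges}
\bigl((u,i),(v,j),(0,w_{ij})\bigr),\qquad u\ne v\text{ in }[a],\quad i\ne j\text{ in }[a+1],
\end{equation}
of the product are all joined by walks. The level of an edge of $T_\ell$ is determined by any two of its vertices. Hence the images of the edges~\eqref{eq:edges} under $\phi$ have a common level. Let $f$ be the coordinate of $\phi$ at this level. It takes three different values in $[a]$ on each edge~\eqref{eq:edges}.

In particular, $f$ is a proper $a$-coloring of $[a]\times[a+1]$. By Theorem~\ref{thm:color} with $t=0$, there is a permutation $\sigma$ of $[a]$ with $f(u,i)=\sigma(u)$ for all $u$ and $i$. But then $f(0,w_{12})$ differs from all $a$ colors, a contradiction.
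\end{proof}

For the upper bound we need three facts about a graph $\Gamma$ with a positive weighting $x$. Write $x(A)=\sum_{v\in A}x_v$, let the \emph{degree} $\deg v$ be the weight of the neighborhood of $v$, and let $e(\Gamma)=2\sum_{uv\in E(\Gamma)}x_ux_v$.
\begin{enumerate}
\item[(G1)] If $\Gamma$ is $K_a$-free, then $e(\Gamma[A])\le\frac{a-2}{a-1}\,x(A)^2$ for every vertex set $A$.
\item[(G2)] If $\Gamma$ is $K_{a+1}$-free and all degrees exceed $\frac{3a-4}{3a-1}=1-\mu$, then $\Gamma$ is $a$-partite.
\item[(G3)] If $e(\Gamma)>1/2$, then some vertex of degree at least $e(\Gamma)$ lies in a triangle.
\end{enumerate}
Here (G1) is the Motzkin--Straus theorem~\cite{MS}. Fact (G2) is the Andr\'asfai--Erd\H{o}s--S\'os theorem~\cite{AES}, applied to a large blow-up of $\Gamma$ with class sizes nearly proportional to $x$. For (G3), note that $\sum_vx_v(\deg v)^2\ge e(\Gamma)^2$. So some edge has degree sum at least $2e(\Gamma)>1$, and its ends have a common neighbor.

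\begin{proof}[Proof of the upper bound]
Let $G$ be a minimal $3$-graph with $\lambda=\lambda(G)>d$, and let $x$ be an optimal weighting. By Lemma~\ref{lem:standard}(i), it suffices to show that $S_a\to G$ or $W_a\to G$. Suppose that neither holds.

The \emph{link} $L_u$ of a vertex $u$ is the graph on $V(G)$ formed by the pairs $vw$ with $uvw\in E(G)$. Every link is $K_a$-free, and $e(L_u)=\lambda$ by Lemma~\ref{lem:standard}(ii).

\begin{claim}\label{clm:ball}
For every vertex $u$ there is a set $B(u)\subseteq V(G)\setminus\{u\}$ with $x(B(u))>1-\mu$ that contains an edge of $L_u$, and in which any two vertices are joined by a walk in $L_u$ of even length at most $8a+2$.
\end{claim}

\begin{proof}
By (G3), some vertex $v$ of degree more than $1/2$ in $L_u$ lies in a triangle of $L_u$. Let $N_i$ be the set of vertices at distance $i$ from $v$ in $L_u$. Since $x(N_1)>1/2$, there is $i\in\{2,4,\dots,4a\}$ with $x(N_i)+x(N_{i+1})\le1/(4a)$. Let $B(u)=N_0\cup\dots\cup N_i$. The required walks pass through $v$, and go around the triangle if the parity has to be changed.

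Put $m=x(B(u))>1/2$ and $c=\frac{a-2}{a-1}\ge\frac34$. The edges that leave $B(u)$ contribute at most $2x(N_i)x(N_{i+1})\le1/(32a^2)$ to $e(L_u)$. By (G1),
\[
d<c\bigl(m^2+(1-m)^2\bigr)+\frac1{32a^2},
\qquad\text{and so}\qquad
m(1-m)<\frac1{a+1}+\frac1{48a^2}.
\]
On the other hand, since $a\ge5$,
\[
\mu(1-\mu)-\frac1{a+1}=\frac{3a-13}{(3a-1)^2(a+1)}\ge\frac1{27a^2}.
\]
Thus $m(1-m)<\mu(1-\mu)$, which gives $m>1-\mu$.
\end{proof}

Let $M$ be the graph formed by all pairs $uv$ with $v\in B(u)$, and put $D=9a$.

\begin{claim}\label{clm:root}
There is an ordered edge $e_0$ such that every ordering of every edge of $G$ that contains a pair of $M$ is within distance $18D$ of $e_0$.
\end{claim}

\begin{proof}
Let $R(u)$ be the set of ordered edges $(u,v,w)$ with $v\in B(u)$, and let $C(u)$ be the set of ordered edges $(v,u,w)$ with $v\in B(u)$. A walk $v_0v_1\dots v_{2j}$ in $L_u$ gives the walk
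\[
(u,v_0,v_1),\ (u,v_2,v_1),\ (u,v_2,v_3),\ \dots,\ (u,v_{2j},v_{2j-1}).
\]
Also, ordered edges that begin with the same ordered pair are adjacent. By Claim~\ref{clm:ball}, any two members of $R(u)$ are therefore at distance at most $8a+3\le D$. The same holds for $C(u)$.

Call a pair $uv$ \emph{mutual} if $v\in B(u)$ and $u\in B(v)$. For such a pair, $R(u)$ meets $C(v)$. The graph $M_0$ of mutual pairs has $e(M_0)>1-2\mu>1/2$. By (G3), it has a triangle $zz'z''$ such that the neighborhood $U$ of $z$ in $M_0$ satisfies $x(U)>1-2\mu$.

Choose $e_0=(z,v,v')$ with $v,v'\in B(z)$. For $u\in U$, consecutive sets in the sequence
\[
R(z),\ C(z'),\ R(z''),\ C(z),\ R(u)
\]
intersect. So all of $C(z)$ is within distance $4D$ of $e_0$, and all of $R(u)$ is within distance $5D$.

Since $(z,v',v)\in R(z)$ and $(v,z,v')\in C(z)$, the transpositions $(23)$ and $(12)$ of the positions move $e_0$ by at most $D$ and $4D$, respectively. Every permutation is a product that uses $(23)$ at most twice and $(12)$ at most once, so it moves $e_0$ by at most $6D$. This gives the following rule.
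\begin{enumerate}
\item[($*$)] If one ordering of an edge is within distance $h$ of $e_0$, then all its orderings are within distance $h+6D$ of $e_0$.
\end{enumerate}

Let $M_1$ be the graph of pairs $uv$ with $u\in U$ and $v\in B(u)$. By ($*$), every ordered edge that contains a pair of $M_1$ is within distance $11D$ of $e_0$. As $1-x(U)<2\mu$, we have
\[
1-e(M_1)\le(1-x(U))^2+2\mu\,x(U)\le2\mu .
\]
Now let $u$ be any vertex. The edges of $L_u$ that avoid $B(u)$ contribute at most $\mu^2$ to $e(L_u)$, and $2\mu+\mu^2\le\frac{93}{196}<\lambda$. Hence $L_u$ and $M_1$ have a common edge $vw$ with $v\in B(u)$. The member $(u,v,w)$ of $R(u)$ is within distance $11D$ of $e_0$, so all of $R(u)$ is within distance $12D$. The claim follows from ($*$).
\end{proof}

For a graph $\Gamma$ on $V(G)$, let $\Gamma'$ consist of all pairs that lie in an edge of $G$ containing a pair of $\Gamma$. Then $M\subseteq M'\subseteq M''$. By Claim~\ref{clm:root}, every pair of $M''$ lies in an edge all of whose orderings are within distance $18D+1\le200a$ of $e_0$.

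\begin{claim}
The graph $M''$ is $K_{a+1}$-free.
\end{claim}

\begin{proof}
Suppose that $u_1,\dots,u_{a+1}$ form a clique. For each ordered pair $(i,j)$ with $i\ne j$, take a walk from $e_0$ to an ordered edge that begins with $u_i,u_j$. Repeat terms so that it has exactly $200a$ steps, and concatenate its triples. We obtain a sequence of $600a+3$ vertices. Consecutive triples of the walk differ in at most one position, so any three consecutive vertices of the sequence form an edge. These sequences define a homomorphism $W_a\to G$, a contradiction.
\end{proof}

All degrees in $M''$ exceed $1-\mu$. By (G2), there is a partition $V(G)=V_1\cup\dots\cup V_a$ into independent sets of $M''$. Every edge of $G$ that contains a pair of $M'$ then meets three parts. Call a triple \emph{bad} if it is an edge that meets exactly two parts, and \emph{missing} if it is a non-edge that meets three parts. The weight of a pair or triple is the product of the weights of its vertices.

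Let $Z$ be the set of pairs that meet two parts and are not in $M'$, and let $\zeta$ be their total weight. If $uv\in Z$, then no edge $uvw$ has $w\in B(u)$. Every bad triple contains two pairs of $Z$, so the bad triples have total weight at most $\mu\zeta/2$. Moreover, if $uv\in Z$ and $w\in B(u)\cap B(v)$, then $uvw$ is missing. So the missing triples have total weight at least $(1-2\mu)\zeta/3\ge\mu\zeta/2$.

Let $y_i=x(V_i)$, and let $\tau_2$ and $\tau_3$ be the second and third elementary symmetric polynomials in $y_1,\dots,y_a$. The edges inside $V_i$ contribute at most $\lambda y_i^3$ to $p_G(x)$. Since the missing triples weigh at least as much as the bad ones,
\[
\lambda=p_G(x)\le6\tau_3+\lambda\sum_iy_i^3 .
\]
Maclaurin's inequalities give $3a\tau_3\le(a-2)\tau_2$. This is equivalent to
\[
6\tau_3\le d\,(3\tau_2-3\tau_3)=d\Bigl(1-\sum_iy_i^3\Bigr).
\]
At least two parts are nonempty, so $\sum_iy_i^3<1$. It follows that $\lambda\le d$, a contradiction.
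\end{proof}

\section{Proof of existence theorems}\label{sec:exist}

For a $3$-graph $Q$ and a weighting $x$, we have
\begin{equation}\label{eq:complement}
1-p_Q(x)=\sum_v(3x_v^2-2x_v^3)+6\sum_{uvw\notin E(Q)}x_ux_vx_w,
\end{equation}
where the last sum is over $3$-element sets. If $z_1+z_2+z_3=y$ and $\delta=\sum_c(z_c-y/3)^2$, then
\begin{equation}\label{eq:three}
\sum_cz_c^2=\frac{y^2}3+\delta
\qquad\text{and}\qquad
\sum_cz_c^3=3z_1z_2z_3+\frac32y\delta .
\end{equation}
Consequently, a non-edge with vertex weights $z_1,z_2,z_3$ and its three vertices together contribute
\begin{equation}\label{eq:block}
\sum_c(3z_c^2-2z_c^3)+6z_1z_2z_3=y^2+3(1-y)\delta
\end{equation}
to the right side of~\eqref{eq:complement}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Q$ be obtained from $K^{(3)}_{3r}$ by removing $r$ disjoint edges. If these triples have total vertex weights $y_1,\dots,y_r$, then~\eqref{eq:complement} and~\eqref{eq:block} give
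\[
1-p_Q(x)\ge y_1^2+\dots+y_r^2\ge\frac1r,
\]
with equality for the uniform weighting. Hence $\lambda(Q)=(r-1)/r$. Moreover,
\[
\lambda\bigl(K^{(3)}_{3r-1}\bigr)=\frac{r-1}r\cdot\frac{3r(3r-2)}{(3r-1)^2}<\frac{r-1}r .
\]
So Theorem~\ref{thm:criterion} applies with $n=3r$ and $t=0$. The remaining member $0$ of $\Pi^{(2)}$ is the Tur\'an density of a single triple.
\end{proof}

For the other applications we need two simple bounds. Let $1-p$ be the weight of a vertex cover of a $3$-graph $G$. If the cover has at most one vertex, then $p_G(x)\le3p^2(1-p)\le4/9$. If it has at most two, then
\begin{equation}\label{eq:cover}
p_G(x)\le3p^2(1-p)+\frac32p(1-p)^2=\frac32p(1-p^2)\le\frac1{\sqrt3}<\frac35 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Theorem~\ref{thm:main} covers even $s$, so let $s=2j+3$ with $j\ge1$. Let $Q$ have the $3j+6$ vertices $u_c$, $u'_c$ and $w_{bc}$, where $c\in[3]$ and $b\in[j]$. Its edges are all triples except the following:
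\begin{itemize}
\item the triples $\{w_{b1},w_{b2},w_{b3}\}$ for $b\in[j]$;
\item the eight triples with one vertex in each pair $\{u_c,u_c'\}$;
\item the triples $\{u_c,u'_c,w_{bc}\}$ for $b\in[j]$ and $c\in[3]$.
\end{itemize}
We first show that $\lambda(Q)=1-2/s$.

Exchanging $u_c$ and $u_c'$ is an automorphism of $Q$, so averaging their weights does not decrease $p_Q$. We may therefore assume that both have weight $z_c/2$. Write $x_{bc}$ for the weight of $w_{bc}$, and put
\[
y=\sum_cz_c,\qquad \Delta=\sum_c\Bigl(z_c-\frac y3\Bigr)^2,\qquad
y_b=\sum_cx_{bc},\qquad \delta_b=\sum_c\Bigl(x_{bc}-\frac{y_b}3\Bigr)^2 .
\]
By~\eqref{eq:complement}--\eqref{eq:block},
\begin{equation}\label{eq:expand}
1-p_Q(x)=\sum_b\bigl(y_b^2+3(1-y_b)\delta_b\bigr)+A+\frac32\sum_{b,c}z_c^2x_{bc},
\end{equation}
where
\[
A=\sum_c\Bigl(\frac32z_c^2-\frac12z_c^3\Bigr)+6z_1z_2z_3
=\frac{y^2}2+\Bigl(\frac32-\frac34y\Bigr)\Delta+\frac92z_1z_2z_3\ge\frac{y^2}2 .
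\]
Schur's inequality states that $9z_1z_2z_3\ge y^3/3-2y\Delta$. It gives the further bound
\begin{equation}\label{eq:A}
A\ge\frac{y^2}2+\frac{y^3}6+\Bigl(\frac32-\frac74y\Bigr)\Delta .
\end{equation}

Suppose that $1-p_Q(x)<2/s$. We claim that
\begin{equation}\label{eq:small}
\Bigl(\frac94+\frac{3j}{16}\Bigr)y\le2 .
\end{equation}
First let $j=1$. The quantity $A$ is increasing in each $z_c$. If $y\ge4/5$, then scaling the $z_c$ down to sum $4/5$ and applying~\eqref{eq:A} shows that $A\ge\frac{152}{375}>\frac25$, which is impossible. So $y<4/5$, and~\eqref{eq:small} holds. Now let $j\ge2$. If $y\ge3/(j+2)$, then
\[
1-p_Q(x)\ge\frac{(1-y)^2}j+\frac{y^2}2
=\frac1{j+2}+\frac{j+2}{2j}\Bigl(y-\frac2{j+2}\Bigr)^2
\ge\frac{2j+1}{2j(j+2)}>\frac2s .
\]
So $y<3/(j+2)$, and~\eqref{eq:small} again holds.

Next we bound the last term of~\eqref{eq:expand}. Since $|z_c^2-z_{c'}^2|\le y|z_c-z_{c'}|$, the squared deviations of $z_1^2,z_2^2,z_3^2$ from their mean sum to at most $y^2\Delta$. By the Cauchy--Schwarz inequality,
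\[
\frac32\sum_{b,c}z_c^2x_{bc}\ge\frac{1-y}2\Bigl(\frac{y^2}3+\Delta\Bigr)-\frac32y\sum_b\sqrt{\Delta\delta_b}.
\]
As $1-y_b\ge y$, we also have
\[
3(1-y_b)\delta_b-\frac32y\sqrt{\Delta\delta_b}\ge-\frac3{16}y\Delta .
\]
Substituting these two bounds and~\eqref{eq:A} into~\eqref{eq:expand}, and then using~\eqref{eq:small}, we get
\[
1-p_Q(x)\ge\sum_by_b^2+\frac23y^2+\Bigl(2-\frac94y-\frac{3j}{16}y\Bigr)\Delta
\ge\frac{(1-y)^2}j+\frac23y^2\ge\frac1{j+3/2}=\frac2s,
\]
a contradiction. On the other hand, \eqref{eq:expand} equals $2/s$ when $z_c=1/s$ and $x_{bc}=2/(3s)$ for all $b$ and $c$. Thus $\lambda(Q)=1-2/s\ge3/5$.

We apply Theorem~\ref{thm:criterion} with $t=2$ and $n=3j+4\ge7$. The condition on vertex covers holds by~\eqref{eq:cover}. The condition on $3$-graphs with fewer than $n$ vertices holds because
\[
1-\lambda\bigl(K^{(3)}_{3j+3}\bigr)=\frac{9j+7}{9(j+1)^2}>\frac2{2j+3}.\qedhere
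\]
\end{proof}

Let $B_m$ be the $3$-graph with two classes of $m\ge2$ vertices each, whose edges are the triples that meet both classes. If the classes have weights $p$ and $1-p$, then $p_{B_m}(x)\le3(1-1/m)p(1-p)$, with equality when $x$ is constant on each class. Hence $\lambda(B_m)=\frac34(1-1/m)$.

\begin{proof}[Proof of Corollary~\ref{cor:squares}]
For $r=2$, Balogh and Luo~\cite{BL} proved that a tight cycle with one edge removed has Tur\'an density $1/4$, provided that its length is large and not divisible by $3$. For $r=4$, we have $\lambda(B_4)=9/16$, which exceeds both $\lambda(K_6^{(3)})=5/9$ and $4/9$. So Theorem~\ref{thm:criterion} applies to $B_4$ with $n=7$ and $t=1$.

For all other $r$, let $d=1-2/(r-1)$. Then $d=0$ if $r=3$, and $d\in\Pi^{(3)}$ by Theorem~\ref{thm:two} if $r\ge5$. Theorem~\ref{thm:cone} now gives $(r-1)^2/r^2=4/(3-d)^2\in\Pi^{(3)}$.
\end{proof}

\section{Concluding remarks}\label{sec:conclude}

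Both infinite families of uniform Tur\'an densities found in~\cite{LWZZ} are now known to lie in $\Pi^{(3)}$. The two further values treated there, $1/27$ and $4/27$, cannot lie in $\Pi^{(3)}$, since they belong to the gap $(0,2/9)$. Our forbidden $3$-graphs are large, and we have determined only their densities, not their exact Tur\'an numbers. A small $3$-graph with Tur\'an density $1/2$ would still be of interest.

The proof of Theorem~\ref{thm:criterion} finds a $k$-graph $F$ for which the blow-ups of $Q$ are asymptotically extremal. This conclusion needs some restriction on $Q$. For instance, $\lambda(B_9)=2/3$, while $K_9^{(3)}$ and $B_{10}$ both have larger Lagrangians. So every $F$ with $\pi(F)=2/3$ maps to $K_9^{(3)}\times B_{10}$. This product maps to $B_9$: the second coordinate selects a class, and the first selects a vertex in it. Hence the blow-ups of $B_9$ are not asymptotically extremal for any single $3$-graph, although their density belongs to $\Pi^{(3)}$.

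For fixed $k$, Theorem~\ref{thm:criterion} gives only finitely many values below any bound less than $1$. It therefore cannot by itself settle the first of the following questions.

\begin{question}
Does $\Pi^{(3)}$ contain every rational number in $[1/2,1)$?
\end{question}

\begin{question}
Is $\Pi^{(2)}\subset\Pi^{(k)}$ for every $k\ge4$?
\end{question}

For the second question, it would suffice to find, for all $k$ and $r$, a $k$-graph with Lagrangian exactly $(r-1)/r$ that satisfies the hypotheses of Theorem~\ref{thm:criterion}.

\begin{thebibliography}{99}

\bibitem{AES} B. Andr\'asfai, P. Erd\H{o}s and V. T. S\'os, On the connection between chromatic number, maximal clique and minimal degree of a graph, \emph{Discrete Math.} 8 (1974), 205--218.

\bibitem{BL} J. Balogh and H. Luo, Tur\'an density of long tight cycle minus one hyperedge, \emph{Combinatorica} 44 (2024).

\bibitem{BG} J. Brakensiek and V. Guruswami, New hardness results for graph and hypergraph colorings, in \emph{31st Conference on Computational Complexity}, 2016.

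\bibitem{Buc} M. Buci\'c, The uniform Tur\'an density of the tetrahedron, arXiv:2609.11802.

\bibitem{CS} D. Conlon and B. Sch\"ulke, Hypergraphs accumulate, \emph{Int. Math. Res. Not.} (2025).

\bibitem{ESi} P. Erd\H{o}s and M. Simonovits, A limit theorem in graph theory, \emph{Studia Sci. Math. Hungar.} 1 (1966), 51--57.

\bibitem{ESo} P. Erd\H{o}s and V. T. S\'os, On Ramsey--Tur\'an type theorems for hypergraphs, \emph{Combinatorica} 2 (1982), 289--295.

\bibitem{ESt} P. Erd\H{o}s and A. H. Stone, On the structure of linear graphs, \emph{Bull. Amer. Math. Soc.} 52 (1946), 1087--1091.

\bibitem{FR} P. Frankl and V. R\"odl, Hypergraphs do not jump, \emph{Combinatorica} 4 (1984), 149--159.

\bibitem{GL} D. Greenwell and L. Lov\'asz, Applications of product colouring, \emph{Acta Math. Acad. Sci. Hungar.} 25 (1974), 335--340.

\bibitem{KLP} N. Kam\v{c}ev, S. Letzter and A. Pokrovskiy, The Tur\'an density of tight cycles in three-uniform hypergraphs, \emph{Int. Math. Res. Not.} (2024).

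\bibitem{Kee} P. Keevash, Hypergraph Tur\'an problems, in \emph{Surveys in Combinatorics 2011}, Cambridge Univ. Press, 2011, 83--139.

\bibitem{KKLLSW} B. Kielak, D. Kr\'al', A. Lamaison, H. Liu, X. Shu and Z. Wu, Solution of uniform Tur\'an's Tetrahedron Problem, arXiv:2609.08336.

\bibitem{KKLT} D. Kr\'al', F. Ku\v{c}er\'ak, A. Lamaison and G. Tardos, Uniform Tur\'an density---palette classification, preprint, 2025.

\bibitem{Lam} A. Lamaison, Palettes determine uniform Tur\'an density, preprint, 2024.

\bibitem{LL1} H. Li and X. Liu, On possible Tur\'an densities under general uniformity conditions, arXiv:2610.07049.

\bibitem{LL2} H. Li and X. Liu, A single $3$-graph with infinite stability number, arXiv:2605.21877.

\bibitem{LL3} H. Li and X. Liu, Turing universality, computability, and incompleteness in hypergraph Tur\'an theory, arXiv:2609.04295.

\bibitem{LMZ} H. Lin, J. Ma and W. Zhou, Vanishing uniform Tur\'an densities: characterization and jumps, arXiv:2610.28574.

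\bibitem{LWZZ} H. Lin, G. Wang, W. Zhou and Y. Zhou, Extremal problems in uniformly dense hypergraphs and digraphs, arXiv:2603.10766.

\bibitem{LP} X. Liu and O. Pikhurko, Intervals of hypergraph Tur\'an densities, arXiv:2605.25914.

\bibitem{MS} T. S. Motzkin and E. G. Straus, Maxima for graphs and a new proof of a theorem of Tur\'an, \emph{Canad. J. Math.} 17 (1965), 533--540.

\bibitem{Mub} D. Mubayi, A hypergraph extension of Tur\'an's theorem, \emph{J. Combin. Theory Ser. B} 96 (2006), 122--134.

\bibitem{Pik} O. Pikhurko, On possible Tur\'an densities, \emph{Israel J. Math.} 201 (2014), 415--454.

\bibitem{Sid} A. F. Sidorenko, Asymptotic solution for a new class of forbidden $r$-graphs, \emph{Combinatorica} 9 (1989), 207--215.

\bibitem{YP} Z. Yan and Y. Peng, An irrational Lagrangian density of a single hypergraph, \emph{SIAM J. Discrete Math.} 36 (2022), 786--822.

\end{thebibliography}
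\end{document}
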